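\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[comma,sort,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\term}{term}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\var}{Var}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}

\title{Counting and Sampling Markov Equivalence Classes in Polynomial Time}
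\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional independence determines a directed acyclic graph (DAG) only up to Markov equivalence. The number of labeled DAGs on $p$ nodes is given by a classical recurrence of Robinson, but finding a comparable formula for the number of Markov equivalence classes is a long-standing problem. In this paper, we solve it. The number $m_p$ of classes satisfies
\[
m_p=\sum_{k=1}^p(-1)^{k+1}\binom pk\,T_k(2^{p-k})\,m_{p-k},\qquad m_0=1,
\]
where $T_k$ is the $k$th Touchard polynomial, and it can thus be computed in polynomial time. Our approach is inclusion--exclusion over the nodes that can be sinks, and it counts linear models with partially homoscedastic errors as well. The recurrence determines the limiting ratio of classes to DAGs, which is approximately $0.267129$, and the exact rate of convergence. Furthermore, we give a polynomial-time algorithm for exact uniform sampling of classes with a prescribed number of edges and a bound on the in-degree, and we compute Bayesian averages over all classes with $O(p^23^p)$ operations. In contrast, we show that counting the classes with a given skeleton is \#P-complete.
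\end{abstract}

\section{Introduction}

A directed acyclic graph (DAG) specifies a statistical model through the conditional independence relations that it implies. Two DAGs that imply the same relations are Markov equivalent, and causal discovery from observational data is, in general, a search over the resulting equivalence classes. A class is determined by its skeleton and its unshielded colliders \citep{VP90}, and it is commonly represented by an essential graph, also known as a completed partially directed acyclic graph (CPDAG) \citep{AMP97}. It is then natural to ask how many classes there are on $p$ labeled nodes or, in other words, how many distinct DAG models exist for $p$ variables.

For the DAGs themselves, the answer is classical. Inclusion--exclusion over the set of sinks shows that their number $a_p$ satisfies
\begin{equation}\label{eq:robinson}
a_p=\sum_{k=1}^p(-1)^{k+1}\binom pk\,2^{k(p-k)}\,a_{p-k},\qquad a_0=1;
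\end{equation}
see \citet{Rob73} and \citet{Sta73}. The number of DAGs inside one given class can also be computed in polynomial time \citep{WBL21}.

The number $m_p$ of classes has proved more difficult. \citet{AMP97} found it for $p\le5$. \citet{GP01} pointed out that no formula was known, and they reached $p=10$ by a computer enumeration that took over two thousand CPU hours. \citet{Ste03} obtained a recurrence for the classes of size one, and \citet{Gil06} derived formulas for essential graphs with a prescribed undirected part. The closest earlier work is the enumeration of essential graphs by \citet{Ste13}, which we know only through secondary sources; the values recorded in \citet{OEIS} end at $p=13$. To our knowledge, no polynomial-time method has been given. On the asymptotic side, \citet{GP01} extrapolated that $m_p/a_p$ tends to about $0.267$. \citet{SS22}, who also note the lack of a simple exact formula, proved by probabilistic arguments that a positive limit exists, without determining it.

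In this paper, we show that Robinson's recurrence has an exact analogue for equivalence classes. The analogue extends to the setting of \citet{WD23}, who study linear models with groupwise equal error variances. They observe that an error variance, viewed as a conditional variance, records the parents and the descendants of its node. Tying it to another error variance therefore freezes the parent set of the node and imposes nothing else. Our counting device is the removal of sinks. If a node is a sink in some member of a class, then fixing it in this position loses no information about the class, and the node can be detached. Two such nodes can fail to be sinks simultaneously, but only if they are adjacent and have the same other neighbors. As a consequence, it suffices to replace the power $x^k$, $x=2^{p-k}$, in \eqref{eq:robinson} by the Touchard polynomial $T_k(x)$.

The same decomposition settles several related questions. It identifies the limit of $m_p/a_p$, and it shows how the limit changes when a given fraction of the error variances is tied. It yields an exact polynomial-time sampler for sparse classes, a task that has so far been approached by Markov chain Monte Carlo \citep{HJY13,BT17}. It also gives a single-exponential algorithm for Bayesian model averaging under a prior that is uniform over classes. Finally, by imitating tied variances with pendant nodes, we determine the complexity of counting the classes with a given skeleton. This problem was studied by \citet{RSU17,RSU18}, and its complexity was left open by \citet{Sha24}, who gave a fixed-parameter algorithm.

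The paper proceeds as follows. Section~\ref{sec:bg} collects terminology and recalls the results on partial homoscedasticity. In Section~\ref{sec:term}, we describe the classes in which given nodes can be sinks. Section~\ref{sec:count} derives the recurrence and its asymptotic consequences, and Section~\ref{sec:alg} treats sampling, model averaging and prescribed skeletons. Section~\ref{sec:disc} contains a discussion. Two proofs are deferred to the appendix.

\section{Background}\label{sec:bg}

\subsection{Graph terminology}

Throughout, $V$ is a set of $p$ labeled nodes, and we consider DAGs whose vertex set is a subset $W\subseteq V$. We abbreviate $W\cup\{i\}$ and $W\setminus\{i\}$ to $W\cup i$ and $W\setminus i$. In a DAG $G$, the parents and descendants of a node $i$ are denoted by $\pa(i)$ and $\de(i)$, with $i\in\de(i)$. The \emph{in-degree} of $i$ is $|\pa(i)|$. A \emph{sink} is a node without outgoing edges, and every DAG on a nonempty set has one. The subgraph induced by a set $R$ is written $G[R]$.

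The \emph{skeleton} of $G$ is the undirected graph with the same adjacencies. We write $\nb(i)$ for the set of neighbors of $i$ in the skeleton and $\cl(i)=\nb(i)\cup i$ for the closed neighborhood. Subscripts indicate the graph when needed. An \emph{unshielded collider} is a configuration $a\to i\leftarrow b$ in which $a$ and $b$ are distinct and nonadjacent. Two DAGs are Markov equivalent if and only if they share the skeleton and the unshielded colliders \citep{VP90}.

\subsection{Error variances and frozen parent sets}

The linear Gaussian model of a DAG $G$ on $V$ is given by the equations
\[
X_i=\sum_{k\in\pa(i)}\lambda_{ki}X_k+\varepsilon_i,\qquad i\in V,
\]
with independent errors $\varepsilon_i\sim N(0,\omega_i)$. For a partition $\Pi$ of $V$, the \emph{partially homoscedastic} submodel requires $\omega_i$ to be constant on each block of $\Pi$. We call a node \emph{tied} if its block has at least two elements.

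\begin{theorem}[{\citealp[Theorems 3.1, 3.2 and 4.1]{WD23}}]\label{thm:WD}
Let $G$ and $G'$ be DAGs on $V$.
\begin{itemize}
\item[(i)] For $A\subseteq V\setminus i$, the identity $\omega_i=\var[X_i\mid X_A]$ holds for all parameters of $G$ if and only if $\pa(i)\subseteq A\subseteq V\setminus\de(i)$.
\item[(ii)] The partially homoscedastic models of $G$ and $G'$ under $\Pi$ coincide if and only if the DAGs are Markov equivalent and every tied node has the same parents in both.
\end{itemize}
\end{theorem}

By part (ii), the partition matters only through its set of tied nodes. We therefore work with the following relations.

\begin{definition}
Let $U\subseteq V$ be any set, whose elements we call tied. Two DAGs $G,G'$ on $W\subseteq V$ are \emph{equivalent}, written $G\approx_U G'$, if they have the same skeleton and unshielded colliders and $\pa_G(i)=\pa_{G'}(i)$ for all $i\in U\cap W$. The set of equivalence classes of DAGs on $W$ is denoted by $\cE(W)$.
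\end{definition}

For $U=\emptyset$ we obtain Markov equivalence, and for $U=V$ every DAG forms its own class. The set $\cE(\emptyset)$ has exactly one element. As the skeleton is constant on a class $\cC$, the sets $\nb_\cC(i)$ and $\cl_\cC(i)$ are well defined.

\section{Terminal nodes}\label{sec:term}

\subsection{Setup}

Fix $U\subseteq V$. The extreme case of Theorem~\ref{thm:WD}(i) occurs when $\omega_i$ is the conditional variance of $X_i$ given all other variables. This happens precisely when $i$ is a sink, and we single out the nodes for which it happens somewhere in a class.

\begin{definition}
A node $i\in W$ is \emph{terminal} in a class $\cC\in\cE(W)$ if it is a sink of at least one DAG in $\cC$. The set of terminal nodes is denoted by $\term(\cC)$.
\end{definition}

The removal of nodes that can be sinks is familiar from the algorithm of \citet{DT92} for extending a partially directed graph. For counting, we need to understand all such nodes jointly.

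\begin{example}
Let $U=\emptyset$. The skeleton $1-3-2$ carries two classes. The class of $1\to3\leftarrow2$ has the single terminal node $3$. The other class has terminal nodes $1$ and $2$, which are both sinks of $1\leftarrow3\to2$. In contrast, both nodes are terminal in the class $\{1\to2,\ 1\leftarrow2\}$, but no member has two sinks.
\end{example}

We use two operations on classes. First, equivalent DAGs have equivalent induced subgraphs. For $\cC\in\cE(W)$ and $R\subseteq W$, we may thus define the \emph{restriction} $\cC[R]\in\cE(R)$ as the class that contains $G[R]$ for all $G\in\cC$. A sink remains a sink in an induced subgraph, so
\begin{equation}\label{eq:restrict}
\term(\cC)\cap R\subseteq\term(\cC[R]).
\end{equation}
Second, let $H$ be a DAG on $R$, let $i\notin R$, and let $P\subseteq R$. We write $H+(i,P)$ for the DAG obtained by adding $i$ as a sink with parent set $P$. Its unshielded colliders are those of $H$ together with $a\to i\leftarrow b$ for nonadjacent $a,b\in P$, and the nodes in $R$ keep their parents. Hence, the class of $H+(i,P)$ depends on $H$ only through its class $\cD$. We denote this \emph{extension} by $\cD+(i,P)$.

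\subsection{Freezing one terminal node}

If we tie a further node $i$, then a class splits according to the parent set of $i$. The node is terminal exactly when one of the parts has $\pa(i)=\nb(i)$. The classes with terminal node $i$ can thus be counted through these parts, which have a product structure.

\begin{proposition}\label{prop:one}
Let $i\in W$. The map $(\cD,P)\mapsto\cD+(i,P)$ is a bijection from the pairs with $\cD\in\cE(W\setminus i)$ and $P\subseteq W\setminus i$ to the classes in $\cE(W)$ in which $i$ is terminal. Its inverse is $\cC\mapsto(\cC[W\setminus i],\nb_\cC(i))$.
\end{proposition}

\begin{proof}
In $\cD+(i,P)$, the node $i$ is terminal, its set of neighbors is $P$, and the restriction to $W\setminus i$ is $\cD$. Conversely, if $i$ is a sink of $G\in\cC$, then $G=G[W\setminus i]+(i,\nb_\cC(i))$.
\end{proof}

Next, we determine which other nodes are terminal in an extension.

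\begin{proposition}\label{prop:two}
Let $\cC=\cD+(i,P)\in\cE(W)$, and let $j\in W\setminus i$.
\begin{itemize}
\item[(i)] If $j\notin P$, then $j\in\term(\cC)$ if and only if $j\in\term(\cD)$.
\item[(ii)] If $j\in P$, then $j\in\term(\cC)$ if and only if $j\in\term(\cD)$, $\cl_\cD(j)=P$ and $i,j\notin U$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases, $j\in\term(\cC)$ implies $j\in\term(\cD)$ by \eqref{eq:restrict}. If $j\notin P$ is a sink of $H\in\cD$, then it is a sink of $H+(i,P)$. This proves (i).

For the ``only if'' part of (ii), take $G,G'\in\cC$ such that $i$ is a sink of $G$ and $j$ is a sink of $G'$. Then $j\to i$ in $G$ and $i\to j$ in $G'$, so neither node is tied. A node $k\in P\setminus\cl_\cD(j)$ would give an unshielded collider $j\to i\leftarrow k$ that lies in $G$ but not in $G'$. A node $k\in\cl_\cD(j)\setminus P$ would give an unshielded collider $i\to j\leftarrow k$ that lies in $G'$ but not in $G$. Hence, $\cl_\cD(j)=P$.

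For the ``if'' part, take $H\in\cD$ with sink $j$, so that $\pa_H(j)=P\setminus j$. Put $H_0=H[W\setminus\{i,j\}]$ and $P_0=P\setminus j$, and consider the DAGs
\[
G=H_0+(j,P_0)+(i,P_0\cup j),\qquad G'=H_0+(i,P_0)+(j,P_0\cup i).
\]
They have the same skeleton, and only the untied nodes $i,j$ have different parents. In both, the unshielded colliders are those of $H_0$ together with $a\to i\leftarrow b$ and $a\to j\leftarrow b$ for nonadjacent $a,b\in P_0$. Since $G=H+(i,P)\in\cC$, we conclude that $G'\in\cC$, and $j$ is a sink of $G'$.
\end{proof}

The passage from $G$ to $G'$ in the last paragraph is the reversal of a covered edge in the sense of \citet{Chi95}. The two propositions have the following immediate consequence.

\begin{corollary}\label{cor:twins}
If two terminal nodes $i,j$ of a class $\cC$ are adjacent, then $i,j\notin U$ and $\cl_\cC(i)=\cl_\cC(j)$.
\end{corollary}

\subsection{Characterization of the classes with given terminal nodes}

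Call a partition $\cB$ of a set $S\subseteq V$ \emph{admissible} if every tied node of $S$ forms a cell of size one. We speak of cells in order to distinguish $\cB$ from the variance partition $\Pi$.

\begin{theorem}\label{thm:bij}
Let $S\subseteq W\subseteq V$. The classes $\cC\in\cE(W)$ with $S\subseteq\term(\cC)$ are in bijection with the triples that consist of
\begin{itemize}
\item[(i)] a class $\cD\in\cE(W\setminus S)$,
\item[(ii)] an admissible partition $\cB$ of $S$, and
\item[(iii)] an arbitrary set $P_B\subseteq W\setminus S$ for each cell $B\in\cB$.
\end{itemize}
A member of the class that corresponds to a triple is obtained from any $H\in\cD$ by adding, for each $B\in\cB$, all edges from $P_B$ to $B$ and any complete DAG on $B$.
\end{theorem}

\begin{proof}
Let $S\subseteq\term(\cC)$. Put $\cD=\cC[W\setminus S]$, and let $\cB$ consist of the connected components of the skeleton of $\cC[S]$. By Corollary~\ref{cor:twins}, $\cB$ is admissible, and all nodes of a cell $B$ have the same closed neighborhood. This neighborhood contains $B$ and meets no other cell. It is therefore of the form $B\cup P_B$ with $P_B\subseteq W\setminus S$. We have thus assigned a triple to $\cC$.

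To see that the assignment is injective, note that the triple determines the skeleton of $\cC$. Write $S=\{i_1,\dots,i_k\}$ and $W_r=(W\setminus S)\cup\{i_1,\dots,i_r\}$. By \eqref{eq:restrict}, $i_r$ is terminal in $\cC[W_r]$, and Proposition~\ref{prop:one} gives
\[
\cC[W_r]=\cC[W_{r-1}]+\bigl(i_r,\nb_\cC(i_r)\cap W_{r-1}\bigr),\qquad r=1,\dots,k.
\]
Starting from $\cC[W_0]=\cD$, the triple hence determines $\cC[W_k]=\cC$.

For surjectivity, take any triple and construct a graph $G$ as in the statement. It is acyclic because no edge leaves a cell. Each node of a cell $B$ is adjacent to all other nodes of $B\cup P_B$. The unshielded colliders of $G$ are therefore those of $H$ together with $a\to i\leftarrow b$ for $i\in B\in\cB$ and nonadjacent $a,b\in P_B$. Moreover, a tied node $i\in S$ has parent set $P_{\{i\}}$. It follows that the class $\cC$ of $G$ depends neither on the choice of $H\in\cD$ nor on the complete DAGs on the cells. Any given node of $S$ can be placed last in its cell, which makes it a sink. So $S\subseteq\term(\cC)$, and the triple assigned to $\cC$ is the one we started from.
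\end{proof}

\section{The number of equivalence classes}\label{sec:count}

\subsection{A recurrence}

For later use, we count with weights. Let $f(i,P)$, for $i\in V$ and $P\subseteq V\setminus i$, be elements of a commutative ring. We call $f$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
f(i,P)\,f(j,P\cup i)=f(j,P)\,f(i,P\cup j)
\end{equation}
for all distinct $i,j\notin U$ and all $P\subseteq V\setminus\{i,j\}$. The weight of a DAG $G$ on $W$ is $\wt(G)=\prod_{i\in W}f(i,\pa(i))$. Let $B=\{i_1,\dots,i_b\}$ be a single node or a nonempty set of untied nodes. For sets $P,R\subseteq V\setminus B$, define
\[
f(B,P)=\prod_{r=1}^b f\bigl(i_r,P\cup\{i_1,\dots,i_{r-1}\}\bigr),\qquad
F(B,R)=\sum_{P\subseteq R}f(B,P).
\]
By \eqref{eq:balanced}, the product is unchanged when two consecutive elements of $B$ are swapped, so it does not depend on the ordering of $B$.

\begin{theorem}\label{thm:weighted}
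If $f$ is balanced, then the weight is constant on each equivalence class. The sums $Z(W)=\sum_{\cC\in\cE(W)}\wt(\cC)$ satisfy $Z(\emptyset)=1$ and, for $W\ne\emptyset$,
\begin{equation}\label{eq:Z}
Z(W)=\sum_{\emptyset\ne S\subseteq W}(-1)^{|S|+1}\,Z(W\setminus S)\sum_{\cB}\prod_{B\in\cB}F(B,W\setminus S),
\end{equation}
where $\cB$ runs through the admissible partitions of $S$.
\end{theorem}

\begin{proof}
Every DAG constructed in Theorem~\ref{thm:bij} has weight
\begin{equation}\label{eq:wt}
\wt(H)\prod_{B\in\cB}f(B,P_B).
\end{equation}
We prove the first claim by induction on $|W|$; for $U=\emptyset$ it also follows from \citet{Chi95}. A member $G\in\cC$ with sink $i$ has weight $\wt(G[W\setminus i])f(i,\nb_\cC(i))$. By induction, all members with sink $i$ thus have the same weight. For two distinct terminal nodes $i,j$, Theorem~\ref{thm:bij} with $S=\{i,j\}$ and a fixed $H$ provides a member with sink $i$ and a member with sink $j$. Their weights agree by \eqref{eq:wt}, and the claim follows.

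If $W\neq\emptyset$, then $\term(\cC)\ne\emptyset$ for all $\cC\in\cE(W)$, so that
\[
\sum_{\emptyset\ne S\subseteq\term(\cC)}(-1)^{|S|+1}=1.
\]
Multiplying by $\wt(\cC)$ and summing over $\cC$, we obtain
\[
Z(W)=\sum_{\emptyset\ne S\subseteq W}(-1)^{|S|+1}\sum_{\cC:\,S\subseteq\term(\cC)}\wt(\cC).
\]
Theorem~\ref{thm:bij} and \eqref{eq:wt} turn this into \eqref{eq:Z}.
\end{proof}

We now come to our main result. Let $\stir kj$ be the number of partitions of a $k$-set into $j$ cells, and let $T_k(x)=\sum_j\stir kj x^j$ be the Touchard polynomial. Thus, $T_0=1$, $T_1=x$, $T_2=x^2+x$ and $T_3=x^3+3x^2+x$.

\begin{theorem}\label{thm:main}
The number $m_p$ of Markov equivalence classes of DAGs on $p$ labeled nodes satisfies $m_0=1$ and
\begin{equation}\label{eq:main}
m_p=\sum_{k=1}^p(-1)^{k+1}\binom pk\,T_k(2^{p-k})\,m_{p-k},\qquad p\ge1.
\end{equation}
In particular, $m_1,\dots,m_p$ can be computed with $O(p^3)$ arithmetic operations on integers with $O(p^2)$ bits.
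\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:weighted} with $U=\emptyset$ and $f\equiv1$. If $|S|=k$, then all partitions of $S$ are admissible and $F(B,V\setminus S)=2^{p-k}$. The inner sum in \eqref{eq:Z} is then $T_k(2^{p-k})$.

The numbers $\stir kj$ are tabulated with $O(p^2)$ operations, and each of the $O(p^2)$ values $T_k(2^n)$ with $k+n\le p$ takes $O(p)$ operations. The bound on the number of bits follows from $T_k(2^n)\le k!\,2^{kn}$ and $m_n\le3^{\binom n2}$.
\end{proof}

\begin{example}
Starting from $m_0=m_1=1$, the recurrence gives
\begin{align*}
m_2&=2\cdot2\cdot1-2=2,\\
m_3&=3\cdot4\cdot2-3\cdot6\cdot1+5=11,\\
m_4&=4\cdot8\cdot11-6\cdot20\cdot2+4\cdot22\cdot1-15=185,\\
m_5&=5\cdot16\cdot185-10\cdot72\cdot11+10\cdot116\cdot2-5\cdot94\cdot1+52=8782.
\end{align*}
It continues with
\begin{gather*}
m_6=1067825,\qquad m_7=312510571,\qquad m_8=212133402500,\\
m_9=326266056291213,\qquad m_{10}=1118902054495975181.
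\end{gather*}
All of these values agree with \citet{OEIS}. They also agree with Table~1 of \citet{GP01}, except that the entry for $p=10$ in that table ends in $141$.
\end{example}

Theorem~\ref{thm:weighted} also counts partially homoscedastic models and sparse models.

\begin{corollary}\label{cor:tied}
Let $m(t,u)$ be the number of classes when $t$ nodes are tied and $u$ nodes are untied. Then $m(0,0)=1$ and, for $p=t+u\ge1$,
\[
m(t,u)=\sum_{\substack{0\le j\le t,\ 0\le k\le u\\ j+k\ge1}}(-1)^{j+k+1}\binom tj\binom uk\,2^{j(p-j-k)}\,T_k(2^{p-j-k})\,m(t-j,u-k).
\]
\end{corollary}

\begin{proof}
Take $f\equiv1$. An admissible partition of $j$ tied and $k$ untied nodes consists of $j$ singletons and an arbitrary partition of the untied nodes.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:WD}(ii), $m(t,u)$ is the number of distinct partially homoscedastic models under any partition of $t+u$ nodes that has exactly $u$ singleton blocks. The case $u=0$ of Corollary~\ref{cor:tied} is Robinson's recurrence \eqref{eq:robinson}, and the case $t=0$ is \eqref{eq:main}.
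\end{remark}

\begin{corollary}\label{cor:sparse}
Fix $d\ge0$. Let $m_p(y)$ be the polynomial whose coefficient of $y^e$ is the number of Markov equivalence classes on $p$ nodes with $e$ edges and all in-degrees at most $d$. Then $m_0(y)=1$ and
\[
m_p(y)=\sum_{k=1}^p(-1)^{k+1}\binom pk\,Y_{k,p-k}(y)\,m_{p-k}(y),
\]
where $Y_{0,n}=1$ and
\[
Y_{k,n}(y)=\sum_{b=1}^k\binom{k-1}{b-1}Y_{k-b,n}(y)\sum_{s=0}^{d-b+1}\binom ns y^{bs+\binom b2}.
\]
\end{corollary}

\begin{proof}
Put $f(i,P)=y^{|P|}$ if $|P|\le d$, and $f(i,P)=0$ otherwise. These weights depend only on $|P|$ and are thus balanced. In particular, the bound on the in-degrees is a property of the class. The sum over $s$ equals $F(B,R)$ for $|B|=b$ and $|R|=n$. Splitting off the cell that contains a fixed node of $S$ shows that $Y_{k,n}$ is the sum over $\cB$ in \eqref{eq:Z} for $|S|=k$ and $|W\setminus S|=n$.
\end{proof}

\subsection{The ratio of classes to DAGs}

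The growth of $a_p$ is governed by the smallest zero $\rho\approx1.4880785$ of the entire function
\[
\Phi(z)=\sum_{k\ge0}\frac{(-z)^k}{k!\,2^{\binom k2}};
\]
see \citet{Rob73} and \citet{Sta73}. In order to treat all degrees of homoscedasticity together, let each node be untied independently with probability $\theta\in[0,1]$, and let $m_p^\theta$ be the expected number of classes. Then $m_p^0=a_p$ and $m_p^1=m_p$. Let $s_\theta(k,j)$ be the expected number of admissible partitions of a $k$-set into $j$ cells. This is a polynomial in $\theta$, and $s_1(k,j)=\stir kj$. Define
\[
M_\theta(z)=\sum_{p\ge0}\frac{m_p^\theta\,z^p}{p!\,2^{\binom p2}},\qquad
\Phi_{\theta,r}(z)=\sum_{k\ge r}s_\theta(k,k-r)\frac{(-z)^k}{k!\,2^{\binom k2}},
\]
and
\begin{equation}\label{eq:c}
c(\theta)=1-\sum_{r\ge1}\Phi_{\theta,r}(\rho)\,M_\theta(\rho/2^r).
\end{equation}
The following theorem is proved in Appendix~\ref{app:asym}.

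\begin{theorem}\label{thm:asym}
The series in \eqref{eq:c} converge absolutely, and $c$ is continuous on $[0,1]$.
\begin{itemize}
\item[(i)] With the nonzero constant $\gamma=-\rho^2\Phi(\rho/2)/\Phi(2\rho)$, it holds that
\[
\frac{m_p}{a_p}=c(1)\bigl(1+\gamma\,2^{-p}\bigr)+O\bigl((3/7)^p\bigr).
\]
\item[(ii)] If $0\le u_p\le p$ are integers with $u_p/p\to\theta$, then $m(p-u_p,u_p)/a_p\to c(\theta)$.
\end{itemize}
\end{theorem}

The constant of \citet{SS22} is thus $c(1)$. Table~\ref{tab:c} lists the leading terms of \eqref{eq:c}, and numerical evaluation gives $c(1)\approx0.267129$ and $\gamma\approx3.265$. So the average size of a Markov equivalence class tends to approximately $3.7435$. Part (i) also proves the empirical observation of \citet{GP01} that successive differences of the ratios $m_p/a_p$ shrink by a factor that tends to $2$.

\begin{table}[htbp]
\centering
\begin{tabular}{lrrrrr}
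\toprule
$r$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$\Phi_{1,r}(\rho)$ & $0.3662137$ & $-0.0477576$ & $0.0023425$ & $-0.0000456$ & $0.0000004$\\
$M_1(\rho/2^r)$ & $2.183514$ & $1.455993$ & $1.204947$ & $1.097524$ & $1.047607$\\
\bottomrule
\end{tabular}
\caption{Rounded values of the first terms in the series for $c(1)$.}
\label{tab:c}
\end{table}

\section{Algorithms and complexity}\label{sec:alg}

\subsection{Exact uniform sampling}

In this subsection, $U=\emptyset$. Since $m_p/a_p$ is bounded away from zero, a uniformly distributed class can be drawn by rejection from uniformly distributed DAGs. This argument does not carry over to sparse graphs, where classes can be much larger \citep{JES25}. For the sparse case, \citet{HJY13} constructed a Markov chain on CPDAGs. We show that exact sampling is possible in polynomial time.

\begin{theorem}\label{thm:sample}
Given $p$, $d$ and $e\le\binom p2$, let $N$ be the number of Markov equivalence classes on $p$ nodes with $e$ edges and all in-degrees at most $d$. There is a bijection from $\{1,\dots,N\}$ to these classes such that, after a precomputation with $O(p^5(e+1))$ arithmetic operations, a member of the class with any given index is found with $O(p^4)$ operations. All integers have $O(p^2)$ bits. In particular, if $N>0$, then a class can be drawn exactly uniformly in expected polynomial time.
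\end{theorem}

The returned DAG can be converted to its CPDAG by the rules of \citet{Meek95}. To sample under an upper bound on the number of edges, one first draws $e$ in proportion to the counts.

The alternating signs in \eqref{eq:main} prevent its direct use for sampling. Instead, we inspect the nodes one at a time and detach the first terminal node that we find. We must then remember that the nodes inspected earlier were not terminal. By Proposition~\ref{prop:two}, each such node is either not terminal in the smaller class or has one forbidden closed neighborhood. A suitable order of inspection ensures that only one forbidden neighborhood needs to be stored at any time.

\begin{definition}
Let $A,B\subseteq W$ be disjoint, and let $B\subseteq Q\subseteq W$. We write $\cF(W,A,B,Q,e)$ for the set of classes $\cC\in\cE(W)$ with $e$ edges and all in-degrees at most $d$ such that
\begin{itemize}
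\item[(a)] no node of $A$ is terminal, and
\item[(b)] no node $j\in B$ is terminal with $\cl_\cC(j)=Q$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:split}
Suppose $A\ne W$. Choose $i\in B$ if $B\neq\emptyset$, and choose $i\in W\setminus A$ otherwise. Then $\cF(W,A,B,Q,e)$ is the disjoint union of $\cF(W,A\cup i,B\setminus i,Q,e)$ and the sets
\begin{equation}\label{eq:split}
\bigl\{\cD+(i,P):\ \cD\in\cF(W\setminus i,\ A\setminus P,\ A\cap P,\ P,\ e-|P|)\bigr\},
\end{equation}
where $P$ runs through the subsets of $W\setminus i$ with $|P|\le d$, except that $P=Q\setminus i$ is omitted if $B\ne\emptyset$.
\end{proposition}

\begin{proof}
The members of $\cF(W,A,B,Q,e)$ in which $i$ is not terminal form the first set. By Proposition~\ref{prop:one}, every class in which $i$ is terminal is uniquely of the form $\cC=\cD+(i,P)$. We translate each requirement on $\cC$ into one on $(\cD,P)$.

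The requirements on edges and in-degrees state that $|P|\le d$ and that $\cD$ has $e-|P|$ edges and all in-degrees at most $d$. By Proposition~\ref{prop:two}, condition (a) states that no node of $A\setminus P$ is terminal in $\cD$ and that no node $j\in A\cap P$ is terminal in $\cD$ with $\cl_\cD(j)=P$.

Condition (b) is void if $B=\emptyset$. Otherwise $i\in B$, and the condition for $j=i$ states that $P\ne Q\setminus i$. This implies the condition for all other $j\in B$. Indeed, if such a node were terminal with $\cl_\cC(j)=Q$, then it would be adjacent to $i$ because $i\in Q$. Corollary~\ref{cor:twins} would then give $P\cup i=\cl_\cC(i)=Q$.
\end{proof}

The size of $\cF(W,A,B,Q,e)$ depends on only six integers, so Proposition~\ref{prop:split} leads to a dynamic program of polynomial size. The details, which complete the proof of Theorem~\ref{thm:sample}, are in Appendix~\ref{app:sample}.

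\subsection{Bayesian model averaging}

Score-equivalent marginal likelihoods, such as the BDe score of \citet{HGC95}, have local factors $f(i,P)=g(P\cup i)/g(P)$ for a positive set function $g$. The same is true of the exponentiated Gaussian BIC score. Such weights are balanced, and they remain so after multiplication by a function of $|P|$ or by $\prod_{k\in P}\eta_{ik}$ for a symmetric matrix $\eta$.

Under a prior that is uniform over classes, the posterior probability of $\cC$ is $\wt(\cC)/Z(V)$. The posterior probability that $i$ and $k$ are nonadjacent is a ratio of two such sums, where the numerator uses $\eta_{ik}=\eta_{ki}=0$ and all other entries equal to one. Sums over DAGs can be computed in $O(p3^p)$ time \citep{TH09}, but they count each model as often as its class has members. The next result removes this multiplicity at the cost of one factor of $p$.

\begin{theorem}\label{thm:bayes}
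For any $U\subseteq V$ and any given balanced real weights, $Z(V)$ can be computed with $O(p^23^p)$ arithmetic operations.
\end{theorem}

\begin{proof}
There are $3^p$ pairs of disjoint subsets of $V$. Each $f(B,P)$ is obtained with one multiplication from a value for a smaller cell. For fixed $B$, the fast zeta transform gives all $F(B,R)$, $R\subseteq V\setminus B$, with $O(p2^{p-|B|})$ operations. Put $F(B,R)=0$ if $|B|\ge2$ and $B$ contains a tied node.

For fixed $R$, we use the ranked transform of \citet{BHKK07}. For $S\subseteq V\setminus R$, we have
\[
\sum_\cB\prod_{B\in\cB}F(B,R)=[x^{|S|}]\sum_{L\subseteq S}(-1)^{|S\setminus L|}\exp\Bigl(\sum_{\emptyset\ne B\subseteq L}F(B,R)\,x^{|B|}\Bigr),
\]
where $[x^k]$ extracts the coefficient of $x^k$. Indeed, upon expanding the exponential, the alternating sum retains the tuples of sets with union $S$. The degree in $x$ forces these sets to be disjoint, and the factorials account for their order. With all series truncated at degree $p$, the two transforms and the exponentials take $O(p^22^{p-|R|})$ operations for all $S$ together. Summing over $R$ gives $O(p^23^p)$. Finally, \eqref{eq:Z} is evaluated for all $W$ with $O(3^p)$ operations.
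\end{proof}

\subsection{Classes with a given skeleton}

The polynomial-time results above rest on the symmetry among the nodes. When the skeleton is prescribed, the problem becomes hard. The reason is that pendant nodes can freeze a parent set just as a tied error variance does. Once all parent sets are frozen, we are counting acyclic orientations, which is \#P-complete \citep{Lin86}.

\begin{theorem}\label{thm:hard}
Computing the number of Markov equivalence classes whose skeleton is a given undirected graph is \#P-complete under polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
A class is uniquely represented by the orientation of exactly those edges that lie in unshielded colliders. A partial orientation arises in this way if and only if each of its directed edges lies in an unshielded collider and it extends to a DAG without further unshielded colliders. This can be checked in polynomial time \citep{DT92}, so the problem is in \#P.

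For hardness, let $K$ be an undirected graph with $n\ge1$ nodes, $e$ edges and $\alpha\le2^e$ acyclic orientations. Attach $\ell=2(n+e)+4$ new leaves to every node, and let $N$ be the number of classes with the resulting skeleton. A DAG with this skeleton is given by an acyclic orientation of $K$ together with, for each node $i$ of $K$, the set $L_i$ of new leaves that point to $i$. Hence, $N\le\alpha2^{\ell n}$.

Suppose that $|L_i|\ge2$ for all $i$. Then each edge into a node $i$ of $K$ forms an unshielded collider with an edge from $L_i$, so it appears in all equivalent DAGs. Every other edge points to a new leaf, and reversing it would create an unshielded collider. The DAG is therefore alone in its class, and $N\ge\alpha(2^\ell-\ell-1)^n$. Since $\ell+1\le2^{\ell/2}$ and $n<2^n$, Bernoulli's inequality yields
\[
\alpha\ \ge\ \frac{N}{2^{\ell n}}\ \ge\ \alpha-\frac{2^e\,n(\ell+1)}{2^\ell}\ >\ \alpha-1.
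\]
Thus, $\alpha=\lceil N/2^{\ell n}\rceil$ can be computed from $N$.
\end{proof}

\section{Discussion}\label{sec:disc}

Markov equivalence classes can be counted by inclusion--exclusion in the same way as DAGs, provided that sinks are replaced by terminal nodes. The only new feature is that terminal nodes come in complete cells with common neighbors, which leads to the Touchard polynomials. Tying an error variance forces a node to form a cell of its own. The partially homoscedastic models of \citet{WD23} therefore interpolate between our recurrence and Robinson's. In contrast to enumerations based on essential graphs, the argument never has to decide which edges of a class are directed, and it does not require counting chordal graphs.

Some questions remain open. Our weights track edges and in-degrees but not the size of a class, so the distribution of class sizes studied by \citet{GP01} is not covered. We have not optimized the exponent in Theorem~\ref{thm:sample}. It would also be interesting to know whether Theorem~\ref{thm:bij} has an analogue for graphs that represent latent confounding.

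\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:asym}}\label{app:asym}

\begin{proof}
We locate the zeros of $\Phi$, derive a functional equation for $M_\theta$, and then read off its poles.

\smallskip\noindent
a) \emph{Zeros of $\Phi$.} The first four terms of $\Phi$ form the cubic
\[
1-z+\frac{z^2}{4}-\frac{z^3}{48}=-\frac{(z-4)^3+16}{48}.
\]
It has the root $4-16^{1/3}\in(1.4,1.5)$ and two conjugate roots. The product of the three roots is $48$, so the conjugate roots have modulus larger than $\sqrt{32}>5.5$. On the circle $|z|=7/2$, the cubic thus has modulus at least $2^3/48=1/6$. On this circle, the first of the remaining terms has modulus $(7/2)^4/1536<0.1$, and each later term is at most $1/20$ of its predecessor in modulus. Their sum is therefore less than $1/6$ in modulus. By Rouch\'e's theorem, $\Phi$ has exactly one zero in $|z|\le7/2$, and this zero is simple. Since $\Phi(1.4)>0>\Phi(1.5)$, it is a real number $\rho\in(1.4,1.5)$. In particular, $2\rho<7/2<4\rho$, and $\Phi(\rho/2)$ and $\Phi(2\rho)$ are nonzero.

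\smallskip\noindent
b) \emph{Functional equation.} Take expectations in \eqref{eq:Z} with $f\equiv1$. The admissibility of a partition of $S$ depends only on $U\cap S$, whereas $Z(V\setminus S)$ depends only on $U\setminus S$. By independence,
\[
\sum_{k+n=p}(-1)^k\binom pk\,m_n^\theta\sum_{r=0}^k s_\theta(k,k-r)\,2^{(k-r)n}=
\begin{cases}1,&p=0,\\0,&p\ge1.\end{cases}
\]
Multiply by $z^p/(p!\,2^{\binom p2})$, use $\binom p2=\binom k2+\binom n2+kn$, and sum over $p$. As $s_\theta(k,k)=1$, we have $\Phi_{\theta,0}=\Phi$, and we obtain the identity of formal power series
\begin{equation}\label{eq:functional}
\Phi(z)\,M_\theta(z)=1-\sum_{r\ge1}\Phi_{\theta,r}(z)\,M_\theta(z/2^r).
\end{equation}
For $\theta=0$, the sum vanishes and $M_0=1/\Phi$ has radius of convergence $\rho$. Since $0\le m_p^\theta\le a_p$, we have $|M_\theta(z)|\le M_0(|z|)$ for $|z|<\rho$. Moreover, a $k$-set has at most $k!$ partitions, so
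\[
\sum_{r\ge0}|\Phi_{\theta,r}(z)|\le\sum_{k\ge0}|z|^k\,2^{-\binom k2}<\infty.
\]
Both bounds hold coefficientwise and uniformly in $\theta$. The right hand side of \eqref{eq:functional} is therefore analytic for $|z|<2\rho$, and its part with $r\ge2$ is analytic for $|z|<4\rho$. Its value at $\rho$ is $c(\theta)$. This value is a uniformly convergent series of polynomials in $\theta$ and is thus continuous.

\smallskip\noindent
c) \emph{Poles.} By a) and \eqref{eq:functional}, $M_\theta$ extends meromorphically to $|z|<2\rho$. Its only possible pole there is simple and lies at $\rho$, with principal part
\[
\frac{\kappa\,c(\theta)}{1-z/\rho},\qquad \kappa=-\frac1{\rho\,\Phi'(\rho)}\ne0.
\]
Inserting this extension into the term $r=1$ of \eqref{eq:functional} extends $M_\theta$ to a neighborhood of $|z|\le7/2$. The only possible further pole is at $2\rho$, with principal part
\[
\frac{\kappa\,c(\theta)\,\gamma_\theta}{1-z/(2\rho)},\qquad \gamma_\theta=-\frac{\Phi_{\theta,1}(2\rho)}{\Phi(2\rho)}.
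\]
After subtracting the two principal parts, Cauchy's estimate on $|z|=7/2$ gives
\[
\frac{m_p^\theta}{p!\,2^{\binom p2}}=\kappa\,c(\theta)\,\rho^{-p}\bigl(1+\gamma_\theta2^{-p}\bigr)+O\bigl((2/7)^p\bigr).
\]
We divide by the same relation for $\theta=0$, in which $c(0)=1$ and $\gamma_0=0$. As $2\rho/7<3/7$, the result is
\begin{equation}\label{eq:ratio}
m_p^\theta/a_p=c(\theta)\bigl(1+\gamma_\theta2^{-p}\bigr)+O\bigl((3/7)^p\bigr).
\end{equation}
Termwise differentiation shows that $\Phi'(z)=-\Phi(z/2)$. Together with $\stir{k}{k-1}=\binom k2$, this gives $\Phi_{1,1}(z)=z^2\Phi''(z)/2=z^2\Phi(z/4)/4$. Hence, $\gamma_1=\gamma$, and (i) follows.

\smallskip\noindent
d) \emph{A fixed number of untied nodes.} Enlarging $U$ refines the relation $\approx_U$. The ratio $h_p(u)=m(p-u,u)/a_p\in[0,1]$ is therefore nonincreasing in $u$. Furthermore, $m_p^\tau/a_p$ is the expectation of $h_p(J)$ for a binomial variable $J$ with parameters $p$ and $\tau$. Fix $\delta>0$, and put $\tau_+=\min\{\theta+\delta,1\}$ and $\tau_-=\max\{\theta-\delta,0\}$. With probability tending to one, $J\ge u_p$ for $\tau=\tau_+$ and $J\le u_p$ for $\tau=\tau_-$. By \eqref{eq:ratio},
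\[
c(\tau_+)\le\liminf_{p\to\infty}h_p(u_p)\le\limsup_{p\to\infty}h_p(u_p)\le c(\tau_-).
\]
Letting $\delta\to0$ and using the continuity of $c$ proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sample}}\label{app:sample}

\begin{proof}
We apply the recursive method of \citet{NW78} to the decomposition in Proposition~\ref{prop:split}. The classes of interest form the set $\cF(V,\emptyset,\emptyset,\emptyset,e)$.

\smallskip\noindent
a) \emph{Precomputation.} For a set $\cF(W,A,B,Q,e')$, put
\[
w=|W|,\quad a=|A|,\quad b=|B|,\quad q=|Q|,\quad h=|A\cap Q|.
\]
These numbers determine the sizes of the five sets $A\setminus Q$, $A\cap Q$, $B$, $Q\setminus(A\cup B)$ and $W\setminus(A\cup Q)$, which partition $W$. By relabeling, the cardinality of $\cF(W,A,B,Q,e')$ is a function $\nu(w,a,b,q,h,e')$. It vanishes if $e'<0$. Since every class on a nonempty set has a terminal node, it also vanishes if $a=w$, except that it equals $1$ if $w=e'=0$.

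For $a<w$, group the sets $P$ in \eqref{eq:split} by $s=|P|$ and $j=|A\cap P|$. If no set is omitted, their total contribution is
\[
\xi(w,a,e')=\sum_{s\le d}\sum_j\binom aj\binom{w-1-a}{s-j}\,\nu(w-1,a-j,j,s,0,e'-s),
\]
where only terms with nonzero binomial coefficients are included. If $b=0$, then $Q$ plays no role, and Proposition~\ref{prop:split} gives
\[
\nu(w,a,0,q,h,e')=\nu(w,a+1,0,0,0,e')+\xi(w,a,e').
\]
If $b>0$, then the omitted set $Q\setminus i$ has $s=q-1$ and $j=h$, so
\begin{align*}
\nu(w,a,b,q,h,e')={}&\nu(w,a+1,b-1,q,h+1,e')+\xi(w,a,e')\\
&-\mathbf 1\{q-1\le d\}\,\nu(w-1,a-h,h,q-1,0,e'-q+1).
\end{align*}
We evaluate these relations for increasing $w$ and, for each $w$, decreasing $a$. There are $O(p^2(e+1))$ values of $\xi$, each of which costs $O(p^2)$ operations. There are $O(p^5(e+1))$ values of $\nu$, each of which then costs $O(1)$ operations. All values count classes on at most $p$ nodes and thus have $O(p^2)$ bits.

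\smallskip\noindent
b) \emph{Indexing.} Fix an ordering of $V$, and always use the smallest permitted node $i$ in Proposition~\ref{prop:split}. List first the part in which $i$ is not terminal. Then list the parts \eqref{eq:split}, ordered by $(s,j)$ and, within each such group, lexicographically by $(P\cap A,P\setminus A)$. Order each part recursively. This defines a bijection between indices and classes.

Given an index, the table identifies its group with $O(p^2)$ operations. All parts of a group have the same size, so one division with remainder yields the position of $P$ in the group and the index within the part. The set $P$ is recovered from its position by the usual lexicographic indexing of subsets of fixed size, skipping the position of the omitted set if it lies in the group. This takes $O(p^2)$ further operations. Each step either removes a node from $W$ or keeps $W$ and enlarges $A$. There are thus at most $p(p+1)$ steps and $O(p^4)$ operations in total. Adding the removed nodes back as sinks in reverse order, each with its recorded parent set $P$, produces a DAG in the desired class.

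Finally, a uniform index is obtained by drawing $\lceil\log_2N\rceil$ fair bits until they encode a number below $N$. The expected number of attempts is less than two.
\end{proof}

\end{document}
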